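\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bd}{\mathbf{d}}

\title{\bf Eventown Results for Finite General Linear Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

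\begin{document}
\maketitle
\frenchspacing

\begin{abstract}
Let $q$ be a power of a prime $p$. A family $\cF\subseteq\GL_n(\FF_q)$ is \emph{$p$-singular} if the order of $gh^{-1}$ is divisible by $p$ for all distinct $g,h\in\cF$. Lindzey proved that $|\cF|\le q^{n^2-n}$ and conjectured that $|\cF|$ is at most $q^{\binom n2}$, the order of a Sylow $p$-subgroup. We prove the conjectured bound for every $n$ and all $q\ge 2^{n^3}$, and we prove it up to a factor of $2^{n-1}$ for all $n$ and $q$. We also solve the $q$-analogue of K\"orner's problem on reversing permutations exactly, over every finite field. Finally, for every finite reductive group over a field of size at least eight times its Coxeter number, we show that the Sylow bound holds up to a factor of the order of the Weyl group.
\end{abstract}

\section{Introduction}

Intersection problems in a finite group ask how large a family can be if the \emph{difference} $gh^{-1}$ of any two of its members has a prescribed property. Usually the property is that of fixing some points, sets or subspaces (see~\cite{GM,Ellis,ES}, for example). Lindzey~\cite{Lindzey} recently proposed a problem of this kind that makes no reference to a group action.

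\begin{definition}[$p$-singular families~\cite{Lindzey}]
An element of a finite group $G$ is \emph{$p$-singular} if its order is divisible by the prime $p$. A family $\cF\subseteq G$ is \emph{$p$-singular} if $gh^{-1}$ is $p$-singular for all distinct $g,h\in\cF$.
\end{definition}

Every Sylow $p$-subgroup is such a family, and the basic question is whether one can do better. Lindzey showed that a $2$-singular family of $S_n$ has at most $2^{n-1}$ members, so that Sylow $2$-subgroups are optimal when $n$ is a power of $2$. This permutation version of the eventown theorem settled K\"orner's conjecture~\cite{Ellis} that \emph{reversing} families, in which every difference has a $2$-cycle, are of at most exponential size.

Now let $q$ be a power of $p$ and write $\GL_{n,q}:=\GL_n(\FF_q)$. A matrix in this group is $p$-singular precisely when it is not semisimple, and the upper unitriangular matrices form a Sylow $p$-subgroup $U_n$ of order $q^{\binom n2}$. Lindzey~\cite[\S6]{Lindzey} conjectured that the translates $gU_nh$ are the extremal $p$-singular families. Using the Steinberg character he proved the bound $q^{n^2-n}$, which is the square of the conjectured value and is the best previous bound that we know of. We prove that, for each $n$, the conjectured value is correct over all but finitely many fields.

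\begin{theorem}[Main Result]\label{thm:main}
Suppose that $q\ge 2^{n^3}$ or $n\le 3$. If $\cF\subseteq\GL_{n,q}$ is $p$-singular, then $|\cF|\le q^{\binom n2}$. Thus the Sylow $p$-subgroups are maximum $p$-singular families.
\end{theorem}

\noindent We do not settle the conjecture over the remaining fields, but we do determine the leading term of the exponent there.

\begin{theorem}\label{thm:all}
For all $n\ge1$ and all $q$, every $p$-singular family $\cF\subseteq\GL_{n,q}$ satisfies
\[
|\cF|\le 2^{n-1}q^{\binom n2}.
\]
\end{theorem}

\noindent Formally setting $q=1$ gives Lindzey's bound for $S_n$, and the sum of hooks that drives his proof reappears in ours.

A natural $q$-analogue of a $2$-cycle is an invariant plane on which a matrix acts as a transvection. Accordingly, call $\cF\subseteq\GL_{n,q}$ \emph{reversing} if the difference of any two distinct members has such a plane. The group $U_n$ is reversing, and our next result shows that it is a maximum reversing family over every finite field. Jordan forms are taken over $\overline{\FF}_q$, and the \emph{degree} of $x\in\overline{\FF}_q$ is $\deg x:=[\FF_q(x):\FF_q]$.

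\begin{theorem}\label{thm:odd}
Let $n$ and $q$ be arbitrary and let $\cF\subseteq \GL_{n,q}$. Suppose that for all distinct $g,h\in\cF$, the matrix $gh^{-1}$ has a Jordan block of size at least $2$ whose eigenvalue has odd degree. Then $|\cF|\le q^{\binom n2}$.
\end{theorem}

For a general finite group of Lie type $G$ with Sylow $p$-subgroup of order $|G|_p$, the argument of~\cite{Lindzey} gives the bound $|G|_p^2$. We determine the correct order of magnitude for each fixed type, apart from the Suzuki and Ree groups.

\begin{theorem}\label{thm:lie}
Let $\bG$ be a connected reductive group defined over $\FF_q$, with Weyl group $W$, and let $\mathsf h$ be the largest Coxeter number of a simple factor of $\bG$. If $q\ge 8\mathsf h$, then every $p$-singular family of $G=\bG(\FF_q)$ has at most $|W|\cdot|G|_p$ members.
\end{theorem}

Theorem~\ref{thm:main} has no uniqueness clause because that part of the conjecture is false. Let $n\ge4$, choose any $a_u\in\GL_{n-2,q}$ for each $u\in U_2$, and consider the $q^{\binom n2}$ matrices
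\[
\begin{pmatrix}u&b\\0&a_uv\end{pmatrix},\qquad u\in U_2,\quad v\in U_{n-2},\quad b\in\FF_q^{2\times(n-2)}.
\]
The difference of two of them is unipotent if they have the same $u$, and has a transvection as its first block otherwise. The family is therefore $p$-singular. For suitable $a_u$ some differences are not unipotent, so it is not a translate of $U_n$.

Our starting point is Lindzey's observation~\cite[\S5]{Lindzey} that it suffices to find a non-negative combination of irreducible characters that vanishes on $p$-singular elements, has degree $|G|_p$, and contains the trivial character once. This relaxes the notion of a \emph{Steinberg-like character} studied in~\cite{PZ,MZ}, and he asked whether such relaxations exist for simple groups. We shall see that they exist for $\mathrm{PSL}_n(\FF_q)$ when $q\ge2^{n^3}$, but not for $\GL_{6,2}$. Hence this method cannot prove Theorem~\ref{thm:main} without some hypothesis on $q$.

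Two further ingredients have precedents. Multiplying the Steinberg character by a Weyl orbit sum is a classical device in modular representation theory~\cite{Ballard,Humphreys}, and Schur-positive specializations are used to describe traces of infinite matrix groups in~\cite{GKV}. The work here lies in obtaining positivity, exact vanishing and a large trivial multiplicity simultaneously.

\section{Preliminaries}\label{sec:prelim}

A class function on a finite group is \emph{conic} if it is a non-negative real combination of irreducible characters, and \emph{$p$-vanishing} if it is zero on all $p$-singular elements. Irreducible characters are orthonormal for $\langle\cdot,\cdot\rangle$. We use the Delsarte--Hoffman bound in the following form.

\begin{lemma}\label{lem:delsarte}
Let $f$ be a conic function on $G$ with $\langle f,1\rangle>0$. If $f(gh^{-1})=0$ for all distinct $g,h\in\cF$, then $|\cF|\le f(1)/\langle f,1\rangle$.
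\end{lemma}
\begin{proof}
If a unitary representation $\pi$ affords $\chi$, then $\sum_{g,h\in\cF}\chi(gh^{-1})$ is the squared Hilbert--Schmidt norm of $\sum_{g\in\cF}\pi(g)$. Discarding the non-trivial characters gives $|\cF|f(1)=\sum_{g,h\in\cF}f(gh^{-1})\ge\langle f,1\rangle|\cF|^2$.
\end{proof}

Let $\bG$ be a connected reductive group over $\FF_q$ with Frobenius map $F$, and let $G=\bG^F$. Its Steinberg character $\St$ has degree $|G|_p$ and is non-zero exactly on the semisimple elements. For an $F$-stable maximal torus $\bT$ and a character $\theta$ of $T=\bT^F$, put
\[
\rho_{\bT}(\theta):=\sgn(\bT)\,R_{\bT}^{\bG}(\theta),
\]
where $R_{\bT}^{\bG}(\theta)$ is the Deligne--Lusztig virtual character and $\sgn(\bT)=\pm1$ is the sign of its degree. We extend $\rho_\bT$ linearly to all functions on $T$. For $w\in W$, let $\bT_w$ be a torus obtained by twisting a maximally split torus by $w$. We need the following standard facts from~\cite[\S\S4--8]{DL} (see also~\cite{DM}).

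\begin{theorem}[Deligne--Lusztig]\label{thm:DL}\leavevmode
\begin{enumerate}[(a)]
\item $\St=|W|^{-1}\sum_{w}\rho_{\bT_w}(1)$ and $1=|W|^{-1}\sum_w\sgn(\bT_w)\rho_{\bT_w}(1)$.
\item $\langle\rho_\bT(\theta),1\rangle$ equals $\sgn(\bT)$ if $\theta=1$ and $0$ otherwise. Moreover, $\St\cdot\rho_\bT(\theta)=\mathrm{Ind}_T^G\,\theta$.
\item If $\phi$ is a class function whose value at $g$ depends only on the semisimple part of $g$, then $\phi\cdot\rho_\bT(\psi)=\rho_\bT(\phi|_T\cdot\psi)$ for every function $\psi$ on $T$.
\item Let $\bL\supseteq\bT$ be an $F$-stable Levi subgroup of an $F$-stable parabolic subgroup. Then $\rho_\bT(\theta)$ is parabolically induced from the corresponding virtual character of $\bL^F$. The latter is an irreducible character if no non-identity element of $N_\bL(\bT)^F/T$ fixes $\theta$.
\end{enumerate}
\end{theorem}

\noindent For $\phi$ as in (c), we obtain the $p$-vanishing function
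\begin{equation}\label{eq:Stphi}
\St\cdot\phi=\frac1{|W|}\sum_{w\in W}\rho_{\bT_w}(\phi|_{T_w}).
\end{equation}

The general linear groups are best treated all at once. The class functions on the groups $\GL_{n,q}$, $n\ge0$, form a commutative graded ring under parabolic induction,
\[
(f_1*f_2)(g):=\sum_V f_1(g|_V)\,f_2(g|_{\FF_q^n/V}).
\]
Here $f_i$ is a class function on $\GL_{n_i,q}$, $n=n_1+n_2$, and $V$ ranges over the $g$-invariant subspaces of dimension $n_1$. We allow formal infinite sums, and $\exp$ refers to this product. Products of conic functions are conic, and $\sum_nf_n\mapsto\sum_n\langle f_n,1\rangle t^n$ is a ring homomorphism.

Let $M_d:=\FF_{q^d}^\times$, viewed as a maximal torus of $\GL_{d,q}$. Its sign is $(-1)^{d-1}$, and we write $\rho_d$ for the associated map. If $w\in S_n$ has cycle type $(d_1,\dots,d_k)$, then $T_w=M_{d_1}\times\dots\times M_{d_k}$ and
\[
\rho_{\bT_w}(\theta_1\otimes\dots\otimes\theta_k)=\rho_{d_1}(\theta_1)*\dots*\rho_{d_k}(\theta_k).
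\]
A character $\theta$ of $M_d$ is \emph{regular} if $\theta,\theta^q,\dots,\theta^{q^{d-1}}$ are distinct. Let $p_k$ denote the $k$th power sum symmetric function.

\begin{theorem}[Green~\cite{Green}; see also~\cite{LS}]\label{thm:green}
Let $\theta$ be a regular character of $M_d$, and let $N\colon M_{dk}\to M_d$ be the norm. The ring homomorphism defined by $p_k\mapsto\rho_{dk}(\theta\circ N)$ sends every Schur function to an irreducible character. In particular, $\rho_d(\theta)$ is an irreducible character.
\end{theorem}

Let $y$ be a function from $\overline{\FF}_q^{\times}$ to a commutative $\mathbb C$-algebra such that $y(x^q)=y(x)$. For $g\in\GL_{n,q}$, factor the characteristic polynomial of $g$ into irreducibles over $\FF_q$, with repetition, and choose a root $x_i$ of each factor. Define
\[
y[g]:=\prod_iy(x_i),\qquad\text{and}\qquad y_d(x):=y(x)^{d/\deg x}\quad\text{for }x\in M_d.
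\]
The restriction of $y[\cdot]$ to $M_{d_1}\times\dots\times M_{d_k}$ is $y_{d_1}\otimes\dots\otimes y_{d_k}$. Write $\St_n$ and $1_n$ for the Steinberg and trivial characters of $\GL_{n,q}$. Equation~\eqref{eq:Stphi}, Theorem~\ref{thm:DL}(a) and the exponential formula for the cycle index of $S_n$ give
\begin{align}
\sum_{n\ge0}\St_n\cdot y[\cdot]&=\exp\Big(\sum_{d\ge1}\frac{\rho_d(y_d)}d\Big),\label{eq:gen}\\
\mathbf 1:=\sum_{n\ge0}1_n&=\exp\Big(\sum_{d\ge1}\frac{(-1)^{d-1}\rho_d(1)}d\Big).\label{eq:one}
\end{align}

To see how we will use these identities, take $y(x)=(-1)^{\deg x-1}$. Then $y_d=1$ for odd $d$, and $y_d=2z-1$ for even $d$, where $z$ is the indicator function of $M_{d/2}$. If $z$ were a non-negative combination of regular characters, then comparing \eqref{eq:gen} with \eqref{eq:one} would prove the conjecture. In fact $z$ is the average of the characters that are trivial on $M_{d/2}$, and for large $q$ nearly all of these are regular. Our task is to remove the others while keeping the resulting function $p$-vanishing.

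We record some notation for this purpose. Write $e\preceq d$ if $d/e$ is an odd integer. For even $d$, let
\[
C_d:=\{u\in M_d:u^{q^{d/2}+1}=1\},\qquad \kappa_d\colon M_d\to C_d,\quad x\mapsto x^{q^{d/2}-1}.
\]
The map $\kappa_d$ is surjective with kernel $M_{d/2}$. A character $\theta$ of $C_d$ is \emph{regular} if $\theta\circ\kappa_d$ is regular. Every faithful character of $C_d$ is regular, since $q$ has order $d$ modulo $q^{d/2}+1$. For $e\mid d$, reducing $d/2$ modulo $e$ shows that
\begin{equation}\label{eq:sub}
\begin{aligned}
&C_d\cap M_e=C_e&&\text{and}\quad\kappa_d|_{M_e}=\kappa_e&&\text{if $d/e$ is odd},\\
&C_d\cap M_e\subseteq\{\pm1\}&&\text{and}\quad\kappa_d|_{M_e}=1&&\text{if $d/e$ is even}.
\end{aligned}
\end{equation}

\section{Extensions}\label{sec:ext}

We first prove an extension lemma for functions on a finite abelian group $C$. Fix a set $\cH$ of subgroups of $C$. A character of a subgroup $D\le C$ is \emph{bad} if it is trivial on some $H\in\cH$ with $H\le D$. A function $\psi\colon D\to\mathbb C$ is \emph{$\epsilon$-flat} if $\sum_{u\in D}\psi(u)\overline{\theta(u)}$ is zero for every bad character $\theta$ of $D$ and lies in the real interval $[1-\epsilon,1+\epsilon]$ for every other character $\theta$.

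\begin{lemma}\label{lem:ext}
Let $D_1,\dots,D_r\le C$, where $r\ge1$, and let $0\le\epsilon\le1$ and $0<\delta\le2^{-r-1}$. Suppose that $[H:H\cap D_i]\ge|\cH|/\delta$ whenever $H\in\cH$ and $H\not\le D_i$. Then every function $\psi$ on $\bigcup_iD_i$ that is $\epsilon$-flat on each $D_i$ extends to a $(2^r\epsilon+5\cdot4^r\delta)$-flat function on $C$.
\end{lemma}

\begin{proof}
We work with functions on the dual group $\widehat C$, under the supremum norm. Let $Z\subseteq\widehat C$ be the set of bad characters, and let $Z_i\subseteq Z$ consist of those whose restriction to $D_i$ is bad.

For $\emptyset\ne S\subseteq\{1,\dots,r\}$, let $D_S:=\bigcap_{i\in S}D_i$, and let $E_S$ be the operator that averages over cosets of the annihilator $D_S^\perp$. Write $E_i:=E_{\{i\}}$. Applied to a function $\theta\mapsto\sum_uc_u\overline{\theta(u)}$, the operator $E_S$ retains exactly the terms with $u\in D_S$. By inclusion--exclusion,
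\[
Q:=\sum_{S\ne\emptyset}(-1)^{|S|-1}E_S
\]
retains exactly the terms with $u\in\bigcup_iD_i$. In particular, $Q^2=Q$ and $E_iQ=E_i$. We make two observations.

\begin{enumerate}[(i)]
\item \emph{If $\theta|_{D_S}$ is not bad, then at most a $\delta$-fraction of $\theta D_S^\perp$ lies in $Z$.} Indeed, let $H\in\cH$. If $H\le D_S$, then no member of the coset is trivial on $H$. Otherwise, the fraction that is trivial on $H$ is either $0$ or $1/[H:H\cap D_S]\le\delta/|\cH|$.
\item \emph{For every function $v$, we have $E_i(1_Zv)=E_iv$ on $Z_i$.} This holds because $Z_i\subseteq Z$ is a union of cosets of $D_i^\perp$.
\end{enumerate}

Let $a(\theta):=\sum_{u\in\bigcup D_i}\psi(u)\overline{\theta(u)}$, so that $Qa=a$. By hypothesis, $E_ia$ is zero on $Z_i$ and lies in $[1-\epsilon,1+\epsilon]$ elsewhere. For $i\in S$ we have $E_Sa=E_SE_ia$. Thus $E_Sa$ takes values in $[0,2]$, and by (i) it is within $\epsilon+\delta$ of $1$ outside $Z$. The coefficients in the definition of $Q$ sum to $1$, so $a$ is real and
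\begin{equation}\label{eq:a}
\|a\|\le2^{r+1},\qquad |a-1|\le2^r(\epsilon+\delta)\ \text{ outside }Z.
\end{equation}

It remains to correct $a$ on $Z$. Let $\mathcal V$ be the space of real functions $\xi$ supported on $Z$ such that $E_i\xi$ vanishes on $Z_i$ for every $i$. For $\xi\in\mathcal V$, observation (i) gives $\|E_i\xi\|\le\delta\|\xi\|$, and hence
\[
\|Q\xi\|\le2^r\delta\|\xi\|\le\|\xi\|/2.
\]
By (ii), both $1_Za$ and $1_ZQ\xi$ lie in $\mathcal V$. The map $\xi\mapsto1_Z(a+Q\xi)$ is therefore a contraction of $\mathcal V$. Its fixed point $\xi$ satisfies $\|\xi\|\le2\|a\|\le2^{r+2}$.

Put $b:=a+Q\xi-\xi$. Then $b=0$ on $Z$. Outside $Z$ we have $b=a+Q\xi$, so \eqref{eq:a} gives
\[
|b-1|\le2^r(\epsilon+\delta)+4^{r+1}\delta\le2^r\epsilon+5\cdot4^r\delta.
\]
Write $b(\theta)=\sum_{u\in C}\psi'(u)\overline{\theta(u)}$. Since $Qb=a$, the function $\psi'$ extends $\psi$.
\end{proof}

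We now replace the indicator function $z$ of Section~\ref{sec:prelim} by formal idempotents. Let $d$ be even and $1\ne u\in C_d$. By \eqref{eq:sub}, the set $\{e\preceq d:u\in C_e\}$ is closed under greatest common divisors. We call its least element the \emph{level} of $u$ in $C_d$.

Let $\cA$ be the commutative unital $\mathbb C$-algebra freely generated by idempotents, with one generator for each pair $(e,O)$ in which $e$ is even and $O$ is an orbit of $u\mapsto u^q$ on the elements of level $e$ in $C_e$. This generator has \emph{weight} $e$. The squarefree monomials form a basis of $\cA$, and the weight of such a monomial is the sum of the weights of its factors.

Define $z_d\colon C_d\to\cA$ as follows. We set $z_d(1):=1$, and for $u\ne1$ we let $z_d(u)$ be the generator indexed by the level and the orbit of $u$. Then
\begin{equation}\label{eq:z}
z_d(u)^2=z_d(u)=z_d(u^q),\qquad z_d|_{C_e}=z_e\quad\text{for }e\preceq d.
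\end{equation}
For a possibly empty tuple $\bd=(d_1,\dots,d_k)$ of positive even integers, put
\[
|\bd|:=\sum_id_i,\qquad C_\bd:=\prod_iC_{d_i},\qquad z_\bd(u):=\prod_iz_{d_i}(u_i)\quad\text{for }u\in C_\bd.
\]
The functional in the next proposition plays a role similar to that of the pseudo-expectations used in proof complexity~\cite{Grigoriev}.

\begin{proposition}\label{prop:functional}
Let $n\ge4$ and $q\ge2^{n^3}$. There is a linear functional $\Lambda$ on $\cA$ with $\Lambda(1)=1$ such that, whenever $|\bd|\le n$, the function $\Lambda\circ z_\bd$ is a non-negative combination of characters $\theta_1\otimes\dots\otimes\theta_k$ of $C_\bd$ in which every $\theta_i$ is regular.
\end{proposition}

To apply Lemma~\ref{lem:ext} we need two families of subgroups of $C_\bd$. A \emph{face} is a subgroup defined by a single condition of one of the following kinds:
\begin{enumerate}[(F1)]
\item $u_i=1$;
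\item $u_i\in C_{c}$, where $c\preceq d_i$ and $c\ne d_i$;
\item $u_j=u_i^{q^s}$, where $i<j$, $d_i=d_j$ and $0\le s<d_i$.
\end{enumerate}
Each coordinate $i$ gives at most $d_i/2$ faces of the first two kinds, and each pair $i<j$ gives at most $(d_i+d_j)/2$ faces of the third. There are thus at most $k|\bd|/2\le|\bd|^2/4$ faces.

Each face $D$ is the image of an evident isomorphism $\iota\colon C_{\bd'}\to D$. Here $\bd'$ is obtained from $\bd$ by deleting $d_i$, replacing $d_i$ by $c$, or deleting $d_j$, respectively. We have $|\bd'|\le|\bd|-2$, and $z_\bd\circ\iota=z_{\bd'}$ by \eqref{eq:z}.

A \emph{line} is an injective homomorphism $\ell\colon C_e\to C_\bd$, with $e$ even, whose $i$th coordinate is for each $i$ either trivial, or of the form $u\mapsto u^{q^{a_i}}$ with $e\preceq d_i$. Let $\cH_\bd$ be the set of all subgroups
\[
\{\ell(u)^{q^c-1}:u\in C_e\},
\]
where $\ell\colon C_e\to C_\bd$ is a line and $c$ is a proper divisor of $e$. Flatness on $C_\bd$ always refers to $\cH_\bd$. Since the coordinate axes are lines, a character $\theta_1\otimes\dots\otimes\theta_k$ is bad whenever some $\theta_i$ is not regular.

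Suppose that $|\bd|\le n$. Then there are at most $n/2$ choices for $e$, at most $n/2$ for $c$, and at most $(e+1)^{n/e}\le3^{n/2}$ for $\ell$. Hence
\begin{equation}\label{eq:H}
|\cH_\bd|\le n^23^{n/2}/4.
\end{equation}

\begin{lemma}\label{lem:lines}
Let $D=\iota(C_{\bd'})$ be a face of $C_\bd$. Then $\iota(\cH_{\bd'})\subseteq\cH_\bd$, and every other $H\in\cH_\bd$ satisfies $[H:H\cap D]\ge q/4$.
\end{lemma}

\begin{proof}
Composing a line of $C_{\bd'}$ with $\iota$ gives a line of $C_\bd$, which proves the inclusion. Now let $H$ arise from a line $\ell\colon C_e\to C_\bd$ that is not such a composite. We claim that $B:=\ell^{-1}(D)$ lies in a proper subfield of $\FF_{q^e}$.

For (F1), the $i$th coordinate of $\ell$ is non-trivial, so $B=1$. For (F2), that coordinate is non-trivial and $e\not\preceq c$. Since $e,c\preceq d_i$, this means that $e\nmid c$, and we have $B\le M_{\gcd(e,c)}$. For (F3), coordinates $i$ and $j$ are not both trivial. If one of them is trivial, then $B=1$. If neither is, then $e\nmid a_j-a_i-s$, and $B\le M_{\gcd(e,\,a_j-a_i-s)}$. This proves the claim.

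Let $m$ be the largest size of the intersection of $C_e$ with a proper subfield of $\FF_{q^e}$. Then $|H|\ge|C_e|/m$ and $|H\cap D|\le m$, so $[H:H\cap D]\ge|C_e|/m^2$. If $m\le2$, this is at least $q/4$. Otherwise, \eqref{eq:sub} shows that $m=t+1$ for some $t\ge q$ with $t^3\le|C_e|$. In that case $|C_e|/m^2\ge t/4\ge q/4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:functional}]
Put $R:=n^2/4$ and $\delta:=n^23^{n/2}/q$. Define $\epsilon_0:=0$ and $\epsilon_j:=2^R\epsilon_{j-2}+5\cdot4^R\delta$ for even $j\ge2$. For $j\le n$, summing the geometric series gives
\[
\epsilon_j\le10\cdot2^{R(n/2+1)}\delta=10\,n^2\,3^{n/2}\,2^{n^3/8+n^2/4}/q<1.
\]
In particular, $2^{R+1}\delta\le\epsilon_2<1$.

We define $\Lambda$ on the monomials of weight $j$, by induction on even $j\le n$, so that $\Lambda\circ z_\bd$ is $\epsilon_j$-flat whenever $|\bd|\le j$. For $j=0$ we set $\Lambda(1)=1$.

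Let $|\bd|=j\ge2$. The function $\Lambda\circ z_\bd$ is already defined on the union of the faces of $C_\bd$. Since $q>4$, Lemma~\ref{lem:lines} shows that the members of $\cH_\bd$ contained in a face $\iota(C_{\bd'})$ are exactly those of $\iota(\cH_{\bd'})$. By induction, the function is therefore $\epsilon_{j-2}$-flat on every face. By \eqref{eq:H} we have $q/4\ge|\cH_\bd|/\delta$, so Lemmas~\ref{lem:ext} and~\ref{lem:lines} provide an $\epsilon_j$-flat extension $\psi$ to $C_\bd$.

Let $\Sigma$ be the group of automorphisms of $C_\bd$ generated by raising one coordinate to the $q$th power and by permuting coordinates with equal $d_i$. It preserves $z_\bd$, the set of faces and $\cH_\bd$. Flatness is a convex condition, so after averaging we may assume that $\psi$ is $\Sigma$-invariant.

The map $u\mapsto z_\bd(u)$ induces a bijection from the $\Sigma$-orbits of elements lying in no face to the products of $k$ distinct generators of weights $d_1,\dots,d_k$. We may thus define $\Lambda$ on these monomials so that $\Lambda\circ z_\bd=\psi$. Reordering $\bd$ does not affect flatness, and different multisets $\{d_1,\dots,d_k\}$ give disjoint sets of monomials. This completes the induction.

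Set $\Lambda=0$ on the monomials of weight greater than $n$. As $\epsilon_j<1$, Fourier inversion expresses $\Lambda\circ z_\bd$ as a non-negative combination of characters that are not bad. All components of such a character are regular.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We begin with Theorem~\ref{thm:odd}. Fewer zeros are required there, so a single regular character can take the place of $z$.

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
For each even $d$, choose a regular character $\theta_d$ of $C_d$ and put $a_d:=2\,\theta_d\circ\kappa_d-1$. For odd $d$, put $a_d:=1$. By \eqref{eq:one},
\[
\sum_nf_n:=\exp\Big(\sum_d\frac{\rho_d(a_d)}d\Big)=\mathbf 1*\exp\Big(\sum_{d\text{ even}}\frac2d\,\rho_d(\theta_d\circ\kappa_d)\Big).
\]
Each $f_n$ is conic by Theorem~\ref{thm:green}, and $\langle f_n,1\rangle=1$ by Theorem~\ref{thm:DL}(b).

Let $y$ be the indicator function of the elements of odd degree. Then $\sum_nf_n=A*B$, where
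\[
A:=\exp\Big(\sum_d\frac{\rho_d(y_d)}d\Big),\qquad B:=\exp\Big(\sum_d\frac{\rho_d(a_d-y_d)}d\Big).
\]
By \eqref{eq:gen}, $A$ is supported on semisimple matrices. For even $d$, the elements of odd degree in $M_d$ lie in $M_{d/2}=\ker\kappa_d$. Hence $a_d-y_d$ vanishes on the elements of odd degree, for every $d$. By Theorem~\ref{thm:DL}(c), the function $\rho_d(a_d-y_d)$ is supported on matrices all of whose eigenvalues have even degree, and so the same holds for $B$.

Consequently, if $f_n(g)\ne0$, then $g$ acts semisimply on some invariant subspace $V$ and has no eigenvalue of odd degree on $\FF_q^n/V$. Such a matrix $g$ has no non-trivial Jordan block with an eigenvalue of odd degree. For $g=1$ only $V=\FF_q^n$ contributes, so $f_n(1)=\St_n(1)=q^{\binom n2}$. Lemma~\ref{lem:delsarte} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $n\le3$, then every repeated eigenvalue lies in $\FF_q$, and Theorem~\ref{thm:odd} applies. So let $n\ge4$ and $q\ge2^{n^3}$, and take $\Lambda$ from Proposition~\ref{prop:functional}. Define $y\colon\overline{\FF}_q^\times\to\cA$ by
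\[
y(x):=\begin{cases}1&\text{if $\deg x$ is odd};\\ 2z_e(\kappa_e(x))-1&\text{if $e=\deg x$ is even.}\end{cases}
\]
By \eqref{eq:z}, we have $y(x^q)=y(x)$ and $y(x)^2=1$.

Clearly $y_d=1$ for odd $d$. For even $d$ we claim that $y_d=2\,z_d\circ\kappa_d-1$. To see this, let $x\in M_d$ have degree $e$. If $d/e$ is even, then both sides equal $1$ at $x$ by \eqref{eq:sub}. If $d/e$ is odd, then both equal $y(x)$ by \eqref{eq:sub} and \eqref{eq:z}. Equations \eqref{eq:gen} and \eqref{eq:one} now give
\begin{equation}\label{eq:key}
\sum_{m\ge0}\St_m\cdot y[\cdot]=\mathbf 1*\exp\Big(\sum_{d\text{ even}}\frac2d\,\rho_d(z_d\circ\kappa_d)\Big).
\end{equation}

Let $f(g):=\St_n(g)\,\Lambda(y[g])$. This function is $p$-vanishing, and $f(1)=q^{\binom n2}$. For $|\bd|\le n$, write $\Lambda\circ z_\bd=\sum_\theta c_\bd(\theta)\,\theta_1\otimes\dots\otimes\theta_k$, where $c_\bd(\theta)\ge0$ and all the $\theta_i$ are regular. Applying $\Lambda$ to the part of \eqref{eq:key} of degree $n$, we obtain
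\[
f=\sum_{|\bd|\le n}\frac{2^k}{k!\,d_1\cdots d_k}\sum_\theta c_\bd(\theta)\;1_{n-|\bd|}*\rho_{d_1}(\theta_1\circ\kappa_{d_1})*\dots*\rho_{d_k}(\theta_k\circ\kappa_{d_k}).
\]
Thus $f$ is conic by Theorem~\ref{thm:green}. By Theorem~\ref{thm:DL}(b), only the empty tuple contributes to the trivial character, so $\langle f,1\rangle=1$. Lemma~\ref{lem:delsarte} gives $|\cF|\le q^{\binom n2}$.
\end{proof}

Since $y(cx)=y(x)$ for $c\in\FF_q^\times$, the function $f$ is defined on $\mathrm{PGL}_n(\FF_q)$. Its restriction to $\mathrm{PSL}_n(\FF_q)$ is conic and $p$-vanishing. The trivial multiplicity of the restriction is at least $1$, and Lemma~\ref{lem:delsarte} applied to a Sylow $p$-subgroup shows that it is exactly $1$. This is the relaxed Steinberg-like character promised in the introduction.

\section{Small Fields}\label{sec:small}

To prove Theorem~\ref{thm:all}, we replace the series $\mathbf 1$ by the generating function for sums of hooks. By the Pieri rule,
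\begin{equation}\label{eq:hooks}
\mathrm{Hk}(t):=\exp\Big(\sum_{k\text{ odd}}\frac{2t^kp_k}k\Big)=\Big(\sum_it^is_{(i)}\Big)\Big(\sum_it^is_{(1^i)}\Big)=1+2\sum_{m\ge1}t^m\sum_{i=0}^{m-1}s_{(m-i,1^i)},
\end{equation}
which is Schur-positive for $t\ge0$. The field $\FF_2$ needs extra care, because $2^6-1$ has no primitive prime divisor. When $q=2$, we write $\omega$ and $\bar\omega$ for the two non-trivial characters of $M_2$, both of which are regular.

\begin{proposition}\label{prop:coupling}
For every $q$ there are functions $\phi_d\colon M_d\to\mathbb C$, $d\ge1$, such that $\phi_1=1$, $\phi_d(x^q)=\phi_d(x)$, and $\phi_d|_{M_e}=\phi_e^{d/e}$ for all $e\mid d$. Moreover,
\[
\phi_d=\gamma_d+\begin{cases}2^{1-d}&\text{if $d$ is odd};\\ 4\cdot8^{-k}(\omega\circ N+\bar\omega\circ N)&\text{if $q=2$ and $d=2k$ with $k$ odd};\\ 0&\text{otherwise,}\end{cases}
\]
where $\gamma_d$ is a non-negative combination of non-trivial regular characters.
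\end{proposition}

\begin{proof}
A \emph{block} is a coset of a finite subgroup of $\mathbb Q/\mathbb Z$. For $e\mid d$, a block of size $d$ is partitioned by its $d/e$ sub-blocks of size $e$. Color the points of $\mathbb Q/\mathbb Z$ red or blue, independently and uniformly. By induction on $d$, we assign to every block $J$ of size $d$ a random character $\Theta_J$ of $M_d$ such that
\begin{equation}\label{eq:blocks}
\Theta_J|_{M_e}=\prod_{I\subseteq J,\ |I|=e}\Theta_I\qquad\text{for every proper divisor $e$ of $d$},
\end{equation}
where $I$ ranges over blocks. By induction, the characters prescribed on $M_e$ and $M_{e'}$ agree on $M_e\cap M_{e'}=M_{\gcd(e,e')}$. Since $M_d$ is cyclic, the Chinese remainder theorem shows that \eqref{eq:blocks} has a solution. We select one by the following rules, using fresh randomness for each block.

\begin{enumerate}[(R1)]
\item If $d$ is odd and $J$ is monochromatic, then $\Theta_J:=1$.
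\item Let $q=2$ and $d=2k$ with $k\ge3$ odd. If each of the two sub-blocks of size $k$ is monochromatic, and all $k$ sub-blocks of size $2$ carry the same character $\omega'\in\{\omega,\bar\omega\}$, then $\Theta_J:=\omega'\circ N$.
\item In all other cases, $\Theta_J$ is a uniformly random regular solution of \eqref{eq:blocks}. The one exception is $(q,d)=(2,3)$, where we choose uniformly from $\{\eta,\eta^2,\eta^4\}$ for a fixed non-trivial character $\eta$ of $M_3$.
\end{enumerate}

We check that these rules can be followed. In (R1), all sub-blocks also fall under (R1), so \eqref{eq:blocks} holds. In (R2), let $e\mid k$. The sub-blocks of size $e$ carry the trivial character, and $\omega'\circ N$ is trivial on $M_e$ because $3\nmid2^e-1$. For $e<k$, the sub-blocks of size $2e$ carry the composite of $\omega'$ with the norm $M_{2e}\to M_2$. The $(k/e)$th power of this norm is the restriction of the norm $M_{2k}\to M_2$, so again \eqref{eq:blocks} holds.

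In (R3) we have $d\ge2$, and we must find a regular solution. If $d=2$, then there are $q+1\ge3$ solutions. Two non-regular solutions differ by a character of order dividing $\gcd(q-1,q+1)$, so at most two solutions are non-regular.

If $d\ge3$ and $(q,d)\ne(2,6)$, then Zsigmondy's theorem~\cite{Zsigmondy} gives a prime $l$ that divides $q^d-1$ but no $q^e-1$ with $1\le e<d$. A character $\chi$ of order $l$ is trivial on every proper subfield. Thus if $\theta$ is a solution, so is $\theta\chi$. One of the two has order divisible by $l$ and is therefore regular.

Finally, let $(q,d)=(2,6)$. The regular characters are those of order $9$, $21$ or $63$. If the prescribed character of $M_2$ is non-trivial, then every solution has order divisible by $9$. If it is trivial but the prescribed character of $M_3$ is not, then there is a solution of order $21$. Suppose that both are trivial. The three sub-blocks of size $2$ then carry characters of order $3$ with trivial product, so these characters are equal. No two members of $\{\eta,\eta^2,\eta^4\}$ are mutually inverse, so both sub-blocks of size $3$ carry the trivial character and are monochromatic. Hence $J$ falls under (R2), and not (R3).

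Now put $\phi_d(x):=\mathbb E\,\Theta_J(x)$ for a block $J$ of size $d$. By translation invariance, the choice of $J$ is immaterial. The joint distribution is unchanged when all characters are raised to the $q$th power, so $\phi_d(x^q)=\phi_d(x)$. Disjoint blocks carry independent characters, so \eqref{eq:blocks} gives $\phi_d|_{M_e}=\phi_e^{d/e}$.

For odd $d$, rule (R1) applies with probability $2^{1-d}$. Rule (R2) applies with a given $\omega'$ with probability $(2^{1-k})^2\,2^{-k}=4\cdot8^{-k}$, and for $q=2$ the function $\phi_2=(\omega+\bar\omega)/2$ fits the same formula with $k=1$. All remaining outcomes are non-trivial regular characters.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $y(x):=\phi_{\deg x}(x)$, so that $y_d=\phi_d$. The function $f_n:=\St_n\cdot y[\cdot]$ is $p$-vanishing, and $f_n(1)=q^{\binom n2}$. By \eqref{eq:gen} and Proposition~\ref{prop:coupling}, the series $\sum_nf_n$ is the product of the following factors:
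\begin{itemize}
\item the series $\exp(\sum_d\rho_d(\gamma_d)/d)$;
\item the image of $\mathrm{Hk}(1/2)$ under $p_k\mapsto\rho_k(1)$;
\item if $q=2$, the two images of $\mathrm{Hk}(1/8)$ under $p_k\mapsto\rho_{2k}(\omega\circ N)$ and $p_k\mapsto\rho_{2k}(\bar\omega\circ N)$.
\end{itemize}
Each factor is conic by \eqref{eq:hooks} and Theorem~\ref{thm:green}, and hence so is $f_n$. By Theorem~\ref{thm:DL}(b),
\[
\sum_n\langle f_n,1\rangle t^n=\exp\Big(\sum_{d\text{ odd}}\frac{2(t/2)^d}d\Big)=\frac{1+t/2}{1-t/2}.
\]
Thus $\langle f_n,1\rangle=2^{1-n}$ for $n\ge1$, and Lemma~\ref{lem:delsarte} gives $|\cF|\le2^{n-1}q^{\binom n2}$.
\end{proof}

One consequence is a sharp bound over algebraically closed fields.

\begin{corollary}\label{cor:variety}
Let $K$ be algebraically closed. Every closed subvariety $Y\subseteq\GL_n(K)$ of dimension greater than $\binom n2$ contains distinct $g,h$ such that $gh^{-1}$ is diagonalizable.
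\end{corollary}
\begin{proof}
If $K=\overline{\FF}_p$, then the Lang--Weil estimate~\cite{LW} gives $|Y(\FF_q)|\ge q^{\dim Y}/2$ for infinitely many $q$, and Theorem~\ref{thm:all} applies. For varieties defined by a fixed number of equations of bounded degree, the assertion is a first-order sentence. It therefore holds in every algebraically closed field by the Lefschetz principle.
\end{proof}

\noindent If $V$ is a linear space of nilpotent matrices, then all differences in $I+V$ are unipotent, because $\det(t(I+b)-(I+a))=(t-1)^n$ for $a,b\in V$. Corollary~\ref{cor:variety} is thus a non-linear strengthening of Gerstenhaber's inequality $\dim V\le\binom n2$~\cite{Gerstenhaber} over such fields.

We close this section by showing that Lemma~\ref{lem:delsarte} cannot give the exact bound for all $n$ and $q$.

\begin{proposition}\label{prop:barrier}
No conic $2$-vanishing function $f$ on $\GL_{6,2}$ has $f(1)=2^{15}$ and $\langle f,1\rangle=1$.
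\end{proposition}
\begin{proof}
Suppose that $f$ exists, and write $f=\St\cdot\phi$, so that $\phi(1)=1$. By Theorem~\ref{thm:DL}(b), the coefficient of $\theta$ in $\phi|_T$ is $\langle f,\rho_\bT(\theta)\rangle$. Since $p_1^k\pm p_k$ is Schur-positive, Theorem~\ref{thm:green} gives
\begin{equation}\label{eq:dom}
|\langle f,\rho_{dk}(\theta\circ N)*\chi\rangle|\le\langle f,\rho_d(\theta)^{*k}*\chi\rangle
\end{equation}
for all regular $\theta$ and conic $\chi$.

The restriction of $f$ to $U_6$ is the character of the regular representation. Hence the trivial character is the only constituent of $\mathrm{Ind}_{U_6}^{\GL_{6,2}}1=\rho_1(1)^{*6}$ that occurs in $f$. All constituents of $\rho_\bT(1)$ occur in $\rho_1(1)^{*6}$, so $\phi$ has mean $\sgn(\bT)$ on every torus $T$.

Applying this to $M_2^j\times M_1^{6-2j}$ for $j=1,2,3$ shows that $\phi=(-2)^j$ on the elements of order $3$ with $j$ non-trivial blocks. It follows that $\omega^{\otimes3}$ and $\bar\omega^{\otimes3}$ have coefficient $1$ on $M_2^3$.

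On $M_3\times M_1^3$, the coefficients of the non-trivial characters are non-negative and sum to $\phi(1)-1=0$, so they vanish. By \eqref{eq:dom}, the coefficients of $\theta\otimes1$ and $1\otimes\theta$ on $M_3^2$ vanish for $\theta\ne1$. The other non-trivial coefficients on $M_3^2$ are non-negative and sum to $0$, so they vanish too.

Now consider the characters of $M_6$ that are trivial on $M_2$. Their coefficients sum to the mean of $\phi$ on $M_2\le M_6$, which is $(1-8-8)/3=-5$. The trivial character has coefficient $-1$. By \eqref{eq:dom}, the two characters of order $3$ have coefficient at least $-1$, and those of order $7$ have coefficient $0$. The rest have order $21$ and are regular, so their coefficients are non-negative. The sum is therefore at least $-3$, a contradiction.
\end{proof}

\section{Groups of Lie Type}\label{sec:lie}

For a general reductive group, a single orbit sum gives the right order of magnitude.

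\begin{proof}[Proof of Theorem~\ref{thm:lie}]
Fix an injective homomorphism $\iota\colon\overline{\FF}_q^\times\to\mathbb C^\times$. For a maximal torus $\bT$, let $\Omega(\bT)$ be the set of the $|W|$ sums of positive roots, one for each positive system of $\bT$. For $g\in G$ with semisimple part $s$, choose a maximal torus $\bT$ containing $s$ and put
\[
\phi(g):=\sum_{\nu\in\Omega(\bT)}\iota(\nu(s))^{q-1}.
\]
This is a well-defined class function, since any two such tori are conjugate in the centralizer of $s$. Let $f:=\St\cdot\phi$, which is $p$-vanishing with $f(1)=|W|\cdot|G|_p$. Writing $\theta_\nu(x):=\iota(\nu(x))^{q-1}$, Equation~\eqref{eq:Stphi} becomes
\begin{equation}\label{eq:lie}
f=\frac1{|W|}\sum_{w\in W}\ \sum_{\nu\in\Omega(\bT_w)}\rho_{\bT_w}(\theta_\nu).
\end{equation}
We claim that each $\rho_{\bT}(\theta_\nu)$ in this sum is a genuine character.

The Frobenius map acts on the character lattice $X$ of $\bT$ as $q\tau$, where $\tau$ is an automorphism of finite order of the root datum. Restriction followed by $\iota$ identifies $X/(q\tau-1)X$ with the dual of $T$~\cite[\S5]{DL}. Let $\bL$ be the centralizer of the maximal split subtorus of $\bT$. It is an $F$-stable Levi subgroup of an $F$-stable parabolic subgroup. Its roots are trivial on that subtorus, so their real span $E$ contains no non-zero vector fixed by $\tau$.

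Suppose that $v\in N_\bL(\bT)^F/T$ fixes $\theta_\nu$, and put $\eta:=v\nu-\nu\in E$. Then $(q-1)\eta=(q\tau-1)\xi$ for some $\xi\in X$, and $\zeta:=\xi-\tau^{-1}\eta\in X$ satisfies
\begin{equation}\label{eq:zeta}
(q\tau-1)\zeta=\tau^{-1}\eta-\eta.
\end{equation}
Consider the seminorm $\|\chi\|:=\max_\alpha|\langle\chi,\alpha^\vee\rangle|$, where $\alpha$ ranges over the roots of $\bG$. It is invariant under $W$ and $\tau$, takes integer values on $X$, and is a norm on the span of the roots. Since $\|\nu\|=2(\mathsf h-1)$, Equation~\eqref{eq:zeta} gives
\[
(q-1)\|\zeta\|\le2\|\eta\|\le8(\mathsf h-1)<q-1.
\]
Hence $\|\zeta\|=0$. By \eqref{eq:zeta} again, $\|\tau^{-1}\eta-\eta\|=0$, so $\tau$ fixes $\eta$. It follows that $\eta=0$, and so $v=1$. Theorem~\ref{thm:DL}(d) now proves the claim.

The map $F$ acts on $\bT_w$ as $wF$ acts on a maximally split torus, and $W$ permutes the positive systems simply transitively. Thus exactly $|W|$ of the pairs $(w,\nu)$ in \eqref{eq:lie} have $\tau\nu=\nu$. For these pairs $(q-1)\nu=(q\tau-1)\nu$, so $\theta_\nu=1$, and the character $\rho_{\bT_w}(\theta_\nu)$ contains the trivial character by Theorem~\ref{thm:DL}(b). Therefore $f$ is conic with $\langle f,1\rangle\ge1$, and Lemma~\ref{lem:delsarte} applies.
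\end{proof}

\section{Conjectures and Future Work}

The main question left open is whether Theorem~\ref{thm:main} holds for every $q$. By Theorem~\ref{thm:odd}, a counterexample would have to rely on Jordan blocks whose eigenvalues have even degree. Let $c_n(q)$ be the maximum size of a $p$-singular family of $\GL_{n,q}$, divided by $q^{\binom n2}$. Taking all block upper triangular matrices with diagonal blocks from two given families shows that $c_{m+n}(q)\ge c_m(q)c_n(q)$. For a fixed $q$, it would thus be enough to replace the factor $2^{n-1}$ in Theorem~\ref{thm:all} by $e^{o(n)}$.

The corresponding conjecture for $S_n$~\cite[\S6]{Lindzey} cannot hold for all $n$, as a construction of Harcos and Solt\'esz~\cite[\S5]{HS} can be adapted to show. Let $V$ be the regular Klein four-group on $\{1,2,3,4\}$, and let $D$ be a dihedral group of order $8$ on $\{4,5,6,7\}$. Every non-identity element of $V$ has a $2$-cycle inside $\{1,2,3\}$, and $D$ fixes these three points. Hence $DV$ is a $2$-singular family of size $32$, whereas a Sylow $2$-subgroup of $S_7$ has order $16$.

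For groups of Lie type in defining characteristic, we expect Theorem~\ref{thm:all} to be typical.

\begin{conjecture}
There is an absolute constant $c$ such that every $p$-singular family of a finite group $G$ of Lie type, of rank $r$ and characteristic $p$, has at most $c^r|G|_p$ members.
\end{conjecture}

Finally, it would be interesting to describe the extremal families in Theorem~\ref{thm:main}. For $n\ge2$ and large $q$, is each of them contained in a coset of a proper parabolic subgroup?

\end{document}
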